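\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newcommand{\Case}[2]{\medskip\par\noindent{\it Case #1: #2}\par\smallskip\noindent}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\ann}{Ann}
\newcommand{\Z}{\mathbb{Z}_n}
\newcommand{\U}{\mathbb{Z}_n^\times}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{The exact failure rate of color refinement\\ on random circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verbitsky and Zhukovskii proved that color refinement with vertex individualization canonizes a random circulant (di)graph of order $n$ in time $O(n^2\log n)$, failing with probability at most $n^{-1/2+o(1)}$. We determine the failure probability for every large $n$. Up to a factor of $1+2^{-\Omega(n)}$, it equals the probability that the input has more automorphisms than a circulant must have, in which case failure is unavoidable. It is at most $(1+o(1))2^{-n/4}$ for digraphs and $(1+o(1))2^{-\lfloor n/8\rfloor}$ for graphs, with equality when $4$ divides $n$. If $n$ is a prime power, extra automorphisms are the only cause of failure. We also show that an arbitrary circulant becomes canonizable with high probability once an unbounded number of random changes is made to its connection set. In particular, the method works for random circulants of every unbounded expected degree up to $n/2$.
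\end{abstract}

\section{Introduction}

\subsection{Color refinement and canonization of circulants}

\emph{Color refinement} (CR) repeatedly splits the color classes of a (di)graph according to the number of out-neighbors that a vertex has in each class. On almost all graphs it gives every vertex its own color and thus yields a canonical labeling \cite{BES}. On a vertex-transitive graph it makes no progress until a vertex is \emph{individualized}, that is, given a special color.

The simplest vertex-transitive (di)graphs are the \emph{circulants} $\cay(\Z,S)$. Here $S\subseteq\Z\setminus\{0\}$ is the \emph{connection set}, and $(y,z)$ is an arc if $z-y\in S$. For graphs we require $S=-S$. Circulants can be canonized in polynomial time by algebraic methods \cite{EP}, but their Weisfeiler--Leman dimension is unbounded \cite{WRP}. Kluge \cite{Kluge} showed that CR with at most two individualized vertices handles all nontrivial circulants of prime order.

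The average case was studied by Verbitsky and Zhukovskii \cite{VZ}. They proved that CR with individualization canonizes a uniformly random circulant in time $O(n^2\log n)$ with failure probability at most $n^{-1/2+o(1)}$. Their proof shows that the input has as many distinct eigenvalues as possible, and they observe that the exponent $1/2$ cannot be improved for this spectral property. Extra automorphisms, the obvious obstacle to the method, are much rarer. They occur with probability at most $2^{-n/4+o(n)}$ for digraphs \cite{DSV} and $O(n2^{-n/8})$ for graphs \cite{BDM}. An exponentially small failure probability, namely $O(n^22^{-n/8})$, is obtained in \cite{VZ} only for the 2-dimensional Weisfeiler--Leman algorithm, in time $O(n^3\log n)$. We show that CR itself meets the bound imposed by automorphisms.

\subsection{Our contribution: The optimal failure probability}

We treat digraphs and graphs together by setting
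\[
\Sigma=\{1\}\ \text{ for digraphs},\qquad \Sigma=\{1,-1\}\ \text{ for graphs},\qquad N=n/|\Sigma|.
\]
We assume $n\ge7$ throughout. The sets $\Sigma a$ for $a\in\Z$ are called \emph{atoms}. A connection set is a union of nonzero atoms, so there are $2^{N+O(1)}$ connection sets. Multiplication by an element of $\Sigma$ is an automorphism fixing $0$. As in \cite{VZ}, a circulant is \emph{firm} if no other automorphism fixes $0$.

The input is the adjacency matrix of a circulant, with the vertices in arbitrary order. A coloring is \emph{discrete} if all vertex colors are distinct.

\medskip
\noindent\textsc{Canonical labeling algorithm}
\begin{enumerate}
\item Individualize any vertex and run CR. For a digraph, output the coloring if it is discrete, and give up otherwise.
\item For a graph, take the two least colors that are carried by exactly two vertices (or all such colors, if there are fewer). For each of them in turn, individualize in addition one of its two vertices and run CR. Output the first discrete coloring obtained. If there is none, give up.
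\end{enumerate}

For digraphs this is the algorithm of \cite{VZ}. For graphs it is a slight variant, which tries two colors and keeps the first vertex individualized. It makes at most three calls to the canonical implementation of CR \cite{BBG}, so it runs in time $O(n^2\log n)$.

\paragraph{Uniformly random circulants.}
The failure probability is governed by the following parameter $r=r(n)$.
\begin{itemize}
\item If $4\mid n$, then $r=2$.
\item If $n\equiv2\pmod4$, then $r$ is the least odd prime divisor of $n$.
\item If $n$ is odd, then $r$ is the least prime power in the prime factorization of $n$, except that $r$ is the minimum of this number and $9$ when $9\mid n$.
\end{itemize}

\begin{theorem}[Main Theorem]\label{thm:main}
Let the connection set $S$ be uniformly random. Let $f_n$ be the probability that the algorithm gives up on $\cay(\Z,S)$, and let $g_n$ be the probability that $\cay(\Z,S)$ is not firm. For all sufficiently large $n$ the following hold.
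\begin{enumerate}[\bf 1.]
\item $g_n\le f_n\le(1+2^{-n/1000})\,g_n$.
\item $f_n\le2^{-(1-1/r)N/2+O(\sqrt n)}$. Equality holds, except possibly for graphs of odd prime power order.
\item $f_n\le(1+o(1))\,2^{-n/4}$ for digraphs and $f_n\le(1+o(1))\,2^{-\lfloor n/8\rfloor}$ for graphs. Equality holds if $4\mid n$.
\end{enumerate}
\end{theorem}

Two further models are considered in \cite{VZ}: a uniformly random isomorphism class of circulants (the \emph{unlabeled} model), and a uniformly random (di)graph on $n$ given vertices that is isomorphic to a circulant (the \emph{labeled} model). Parts 1 and 2 also hold in the unlabeled model, and the upper bound in Part 2 holds in the labeled model.

\paragraph{Circulants of prime power order.}
For these orders no randomness is needed. The case of prime $n$ is covered by Kluge's analysis \cite{Kluge}.

\begin{theorem}\label{thm:pp}
If $n\ge7$ is a prime power, then the algorithm succeeds on a circulant of order $n$ if and only if the circulant is firm.
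\end{theorem}

\paragraph{Sparse and randomly perturbed circulants.}
Smoothed analysis of canonical labeling for general graphs was carried out in \cite{GRS,AKM}. Perturbing single edges destroys the symmetry of a circulant, so we perturb its connection set. To \emph{toggle} an atom means to add it to the set if it is absent and to remove it otherwise.

\begin{theorem}\label{thm:smooth}
Let $S_0$ be any connection set and $0<\beta\le1/2$. Form $S$ from $S_0$ by toggling each nonzero atom independently with probability $\beta$. Uniformly in $S_0$, the algorithm gives up on $\cay(\Z,S)$ with probability
\begin{enumerate}[\bf 1.]
\item $O((\beta n)^{-1/4})$;
\item at most $(1-\beta)^{(1/4-o(1))N}$, if $\beta\ge n^{-1+\delta}$ for a constant $\delta>0$.
\end{enumerate}
\end{theorem}

Thus the algorithm succeeds with high probability whenever $\beta n\to\infty$. This range is best possible: if $\beta n=O(1)$ and $S_0=\emptyset$, then $S=\emptyset$ with probability bounded away from zero.

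\section{Proof strategy and further implications}

\subsection{Proof overview: Counting distinct eigenvalues}\label{ss:overview}

Let $X=\cay(\Z,S)$. By vertex-transitivity, we may assume that Step 1 individualizes $0$. The resulting color classes are called \emph{cells}, and $y\sim y'$ means that $y$ and $y'$ are in the same cell. Every cell is a union of atoms. It suffices to look at one of them.

\begin{lemma}\label{lem:alg}
The output of the algorithm is canonical. If the algorithm succeeds, then $X$ is firm. If the cell of $1$ is $\Sigma$, then the algorithm succeeds.
\end{lemma}

Let $\rho$ be the number of distinct eigenvalues of $X$. A single repeated eigenvalue is not an unlikely event, but losing a constant fraction of the eigenvalues is.

\begin{lemma}\label{lem:count}
There is a family of $2^{n^{o(1)}}$ linear subspaces of $\mathbb C^{\Z}$, depending only on $n$, such that the indicator function $1_S$ of every connection set lies in a member of dimension $\rho$. Consequently, at most $2^{R+n^{o(1)}}$ connection sets have $\rho\le R$.
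\end{lemma}

Our main technical result describes the failing inputs with large $\rho$. We call the following partitions of $\Z$ \emph{standard}.
\begin{enumerate}[(S1)]
\item For $4\mid n$: the orbits of the group $\langle\Sigma,1+n/2\rangle\le\U$.
\item For $4\nmid n$: the orbits of $\langle\Sigma,k\rangle$, where $k\notin\Sigma$ and $k^2\in\Sigma$.
\item For odd $n$ with $9\mid n$: the orbits of $\langle\Sigma,1+n/3\rangle$.
\item For $n\equiv2\pmod4$ and $\{p,q\}=\{2,\ell\}$, where $\ell$ is an odd prime divisor of $n$: the atoms contained in $q\Z$, together with the sets $\Sigma y+\langle n/p\rangle$ for $y\notin q\Z$.
\end{enumerate}
A connection set is \emph{standard} if it is a union of parts of a standard partition. Type (S4) gives generalized wreath circulants. These, and circulants with a multiplier as in (S1)--(S3), are well-known sources of extra automorphisms and were counted in \cite{BDM}. Put
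\[
\theta=\frac12+\frac1{2r},\qquad\varepsilon=\frac1{400}.
\]

\begin{theorem}\label{thm:structure}
Let $n$ be sufficiently large, and suppose that the cell of $1$ is not $\Sigma$. Then $\rho\le3N/4+O(\sqrt n)$. If $\rho\ge(\theta-\varepsilon)N$, then $S$ is standard.
\end{theorem}

Standard sets give non-firm circulants, and there are about $2^{\theta N}$ of them. By Lemma~\ref{lem:count}, the other failing sets are exponentially fewer. This is how Theorem~\ref{thm:main} follows.

\subsection{Optimality and an open case}

Suppose that CR is replaced in the algorithm by any isomorphism-invariant refinement, such as the Weisfeiler--Leman algorithm of any dimension. A discrete coloring still forces the stabilizer of $0$ to have at most $|\Sigma|$ elements. By Part 1 of Theorem~\ref{thm:main}, no such replacement lowers the failure probability by more than a factor of $1+2^{-n/1000}$.

It is natural to ask whether $f_n=g_n$, that is, whether the algorithm succeeds on every firm circulant. We prove this for prime power orders and, for all large orders, for circulants with at least $(\theta-\varepsilon)N$ distinct eigenvalues. We do not know the answer in general.

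\subsection{Organization of the rest of the paper}

Section~\ref{s:cr} relates the cells to the spectrum and proves Lemmas~\ref{lem:alg} and~\ref{lem:count}. Theorems~\ref{thm:pp}, \ref{thm:structure}, \ref{thm:main}, and~\ref{thm:smooth} are then proved in Sections~\ref{s:pp}--\ref{s:smooth}, in this order.

\section{Color refinement and the spectrum of a circulant}\label{s:cr}

\subsection{Definitions and basic relationships}

A partition of the vertices is \emph{equitable} if any two vertices in the same part have equally many out-neighbors in each part. CR computes the coarsest equitable refinement of the initial coloring. Hence the partition $\cP$ into cells is the coarsest equitable partition with $\{0\}$ as a part. Let $V$ be the space of complex functions that are constant on every cell.

Let $\zeta=e^{2\pi\mathrm i/n}$. The adjacency operator $(Aw)(y)=\sum_{z\in S}w(y+z)$ has the eigenvectors $\chi_a(y)=\zeta^{ay}$ with eigenvalues $\lambda_a=\sum_{z\in S}\zeta^{az}$, for $a\in\Z$. Put $a$ and $b$ in the same \emph{class} if $\lambda_a=\lambda_b$. There are $\rho$ classes, and each is a union of atoms. By Fourier inversion, a unit $k$ satisfies $kS=S$ if and only if $\lambda_{ka}=\lambda_a$ for all $a$.

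For a class $E$, let $P_E$ be the spectral projection onto the span of $\{\chi_a:a\in E\}$. For $B\subseteq\Z$ and $a\in\Z$, set
\[
e_B=\sum_{b\in B}\chi_b,\qquad c(a)=\sum_{\sigma\in\Sigma}\zeta^{\sigma a}.
\]
We have $c(a)=c(b)$ exactly when $b\in\Sigma a$. We have $c(a)=-c(b)$ exactly when $n$ is even and $b\in\Sigma(a+n/2)$. In particular, $c$ has no zeros if $4\nmid n$.

Let $\ann(z)=\{a:za=0\}$ and
\[
F_z=\{a:za\in\Sigma a\}=\bigcup_{\sigma\in\Sigma}\ann(z-\sigma).
\]
For $z\notin\Sigma$, this is a union of at most two proper subgroups. Let $m(z)\ge2$ be the least additive order of $z-\sigma$ over $\sigma\in\Sigma$. The subgroups $\ann(z-1)$ and $\ann(z+1)$ share at most two elements, so the smaller one has at most $\sqrt{2n}$ elements. Therefore
\begin{equation}\label{eq:F}
|F_z|=n/m(z)+O(\sqrt n).
\end{equation}

Part 1 of the next lemma is a form of the connection between walks and eigenvalues used in \cite{VZ}. Part 2 is an analog of Schur's theorem on multipliers \cite{Wie}.

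\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[\bf 1.]
\item For every class $E$ we have $P_EV\subseteq V$ and $e_E\in V$. If $e_B\in V$, then $e_{B\cap E}\in V$.
\item Multiplication by a unit permutes the classes and permutes the cells.
\item If $1\sim x$ and $e_{\Sigma a}\in V$, then $a\in F_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition is equitable if and only if the space of functions constant on its parts is invariant under $A$ or, equivalently, under all $P_E$. Part 1 follows, because $P_Ee_B=e_{B\cap E}$ and $e_{\Z}=n1_{\{0\}}\in V$.

For a unit $k$, the automorphism $\zeta\mapsto\zeta^k$ of $\mathbb Q(\zeta)$ takes $\lambda_a$ to $\lambda_{ka}$, so $k$ permutes the classes. The substitution $y\mapsto ky$ therefore permutes the eigenspaces of $A$ and takes invariant subspaces to invariant subspaces. Hence $k\cP$ is equitable. It has the part $\{0\}$, so it refines $\cP$, and it has as many parts as $\cP$. Thus $k\cP=\cP$.

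Finally, $e_{\Sigma a}(1)=e_{\Sigma a}(x)$ means that $c(a)=c(xa)$.
\end{proof}

A subgroup $H\le\U$ is \emph{separating} if $\eta_H(y)=\sum_{h\in H}\zeta^{hy}$ takes distinct values on distinct $H$-orbits in $\Z$. For example, $\Sigma$ is separating.

\begin{lemma}\label{lem:split}
Let $\Sigma\le K\le\U$. Suppose that every cell lies in a $K$-orbit and that every proper subgroup of $K$ containing $\Sigma$ is separating. Then $1\sim x$ implies $xS=S$.
\end{lemma}

\begin{proof}
Note that $x\in K$. Let $a$ lie in a class $E$, and let $H$ be the stabilizer of $E$ in $K$. We have to show that $xa\in E$, which is clear if $H=K$. Suppose that $H\ne K$. The function $e_{Ka}$ is constant on $K$-orbits, so it lies in $V$. Hence so does $e_{Ka\cap E}=e_{Ha}$, which is a positive multiple of $y\mapsto\eta_H(ay)$. Thus $\eta_H(a)=\eta_H(xa)$, and $xa\in Ha\subseteq E$.
\end{proof}

\subsection{Analysis of the algorithm}

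\begin{proof}[Proof of Lemma~\ref{lem:alg}]
The choice in Step 1 is immaterial by vertex-transitivity. In a graph, a cell with two vertices has the form $\{y,-y\}$, and its vertices are swapped by an automorphism fixing $0$. So the output is canonical. If the algorithm succeeds, the stabilizer of $0$ is trivial for a digraph. For a graph, it acts faithfully on a cell with two vertices. In both cases $X$ is firm.

Now let $\Sigma$ be a cell. We use the fact that an equitable partition with a part $\{v\}$ refines the translate $\cP+v$. For a digraph, this shows that if $\{v\}$ is a cell, then so is $\{v+1\}$. Hence $\cP$ is discrete.

For a graph, $\{k,-k\}$ is a cell for every unit $k$, by Lemma~\ref{lem:basic}. As $n\ge7$, there are at least two such cells. At most one two-element cell consists of elements of order $4$. So one of the cells tried in Step 2 is $\{y,-y\}$ with $4y\ne0$. Let $\cQ$ be the partition computed with $0$ and $y$ individualized. It refines $\cP+y$, which has the part $\{0,2y\}$, so $2y$ is a singleton of $\cQ$.

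By the Chinese remainder theorem, there is a unit $k$ such that $k-2y$ is also a unit. Then $\{k,-k\}\in\cP$ and $\{k,4y-k\}\in\cP+2y$. These sets meet only in $k$, so $k$ is a singleton of $\cQ$. If $jk$ and $(j+1)k$ are singletons, then so is $(j+2)k$, because $\{jk,(j+2)k\}\in\cP+(j+1)k$. Hence $\cQ$ is discrete.
\end{proof}

\subsection{Circulants with few distinct eigenvalues}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Consider the partitions of $\Z$ whose parts are permuted by $\U$. To each of them assign the space of functions whose Fourier transform is constant on the parts. Its dimension is the number of parts. By Lemma~\ref{lem:basic}, the classes form such a partition, and $1_S$ lies in the corresponding space.

We count these partitions. The group $\U$ has $\tau=n^{o(1)}$ orbits on $\Z$, one for each divisor of $n$. A partition is determined by the parts containing $\tau$ fixed orbit representatives. A part with stabilizer $H$ meets each $\U$-orbit either in a single $H$-orbit or not at all. Since $H$ has at most $\log_2n$ generators, there are at most $n^{\log_2n}(n+1)^\tau$ possible parts. This gives $2^{O(\tau^2\log^2n)}=2^{n^{o(1)}}$ partitions.

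Finally, a space of dimension $d$ has $d$ coordinates that determine all the others, so it contains at most $2^d$ zero-one vectors (cf.\ Odlyzko \cite{Odl}).
\end{proof}

\section{Proof of Theorem \ref{thm:pp}}\label{s:pp}

Let $n$ be a power of a prime $p$, and let $X$ be firm. Then $kS\ne S$ for all units $k\notin\Sigma$. By Lemma~\ref{lem:alg}, it suffices to show that $\Sigma$ is a cell.

The minimal polynomial of $\zeta$ is $\sum_{j<p}z^{jn/p}$. Hence every rational-valued function $\mu$ with $\sum_y\mu(y)\zeta^y=0$ has period $n/p$. Let $E$ be the class of $1$, and let $K$ be its stabilizer in $\U$. For $k\in K$ we have $\lambda_k=\lambda_1$, so $1_S-1_{kS}$ has period $n/p$.

If $n=p$, this function is constant and vanishes at $0$. Thus $K=\Sigma\ne\U$, which also shows that $0\notin E$. So $E=\Sigma$, and $e_\Sigma\in V$ implies that $\Sigma$ is a cell.

Let $n>p$, and put $h=1+n/p$. This unit is not in $\Sigma$, and it maps each coset of $\langle n/p\rangle$ onto itself. So $1_S-1_{hS}$ sums to zero on each coset. It is not identically zero, and therefore it cannot have period $n/p$. Thus $h\notin K$. As $h$ fixes all non-units, $E$ contains none of them, and $E=K$.

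We show that every $H\le K$ is separating. Suppose that $\eta_H(y)=\eta_H(y')$ and $Hy\ne Hy'$. The function $\sum_{k\in H}(1_{\{ky\}}-1_{\{ky'\}})$ has period $n/p$, so both orbits are unions of cosets of $\langle n/p\rangle$. If $p$ is odd, then $\langle h\rangle$ is the only subgroup of order $p$ in $\U$. Hence $p\nmid|H|$, and no orbit is such a union. If $p=2$, then $h\notin H$ forces $H\subseteq\{1,k\}$ with $k\in\{-1,-1+n/2\}$. Here $k-1\equiv2\pmod4$, so $ky=y+n/2$ holds only for $y=\pm n/4$. At most one orbit is then a union of cosets, again a contradiction.

Since $\eta_K=e_E\in V$, every cell lies in a $K$-orbit. By Lemma~\ref{lem:split}, $1\sim x$ implies $xS=S$ and hence $x\in\Sigma$. \qed

\section{Proof of Theorem \ref{thm:structure}}\label{s:structure}

\subsection{Standard partitions}

\begin{lemma}\label{lem:standard}\hfill
\begin{enumerate}[\bf 1.]
\item A circulant with a standard connection set is not firm.
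\item There are $O(n)$ standard partitions, and each has at most $\theta N+O(\sqrt n)$ parts.
\item Some standard partition has at least $\theta N$ parts, except possibly in the case of graphs of odd prime power order.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In (S1)--(S3), a unit outside $\Sigma$ is an automorphism. In (S4), add $n/p$ to the vertices of $1+q\Z$ and fix all other vertices. This is a non-identity automorphism. It fixes $0$ and at least $n/2$ vertices in all, so it is not negation.

2. The bound on the number of partitions is clear. Type (S4) has $(1+1/\ell)N/2+O(1)$ parts, where $\ell\ge r$. Type (S3) has $5N/9+O(1)$ parts, and here $r\le9$.

In (S1) and (S2), the unit $k$ (equal to $1+n/2$ in (S1)) fixes the atoms in $F_k$ and swaps the others in pairs. By \eqref{eq:F}, there are $(1+1/m(k))N/2+O(\sqrt n)$ orbits, so we need $m(k)\ge r$. This is clear if $4\mid n$. If $n\equiv2\pmod4$, then $k\pm1$ is even, so $m(k)$ is odd. If $n$ is odd and $k^2=1$, then $k\equiv\pm1$ modulo each prime power in the factorization of $n$, and $m(k)$ is a product of some of these prime powers. If $n$ is odd and $k^2=-1$, then $k\pm1$ is a unit and $m(k)=n$.

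3. For $4\mid n$ use (S1), and for $n\equiv2\pmod4$ use (S4) with $\ell=r$. For odd $n$ with $r=9$ use (S3). For other odd $n$ use (S2) with $k\equiv-1\pmod r$ and $k\equiv1\pmod{n/r}$. In (S3), a third of the elements lie in parts of size at most $|\Sigma|$, and the rest in parts of size at most $3|\Sigma|$. In the other cases, at least $n/r$ elements lie in parts of size at most $|\Sigma|$, and the rest in parts of size at most $2|\Sigma|$.
\end{proof}

\subsection{Three auxiliary lemmas}

We use the following theorem of Mann.

\begin{proposition}[Mann \cite{Mann}]\label{prop:mann}
Suppose that $k$ roots of unity sum to zero and that no proper nonempty subsum vanishes. Then the ratio of any two of them has order dividing the product of all primes up to $k$.
\end{proposition}

\begin{lemma}\label{lem:roots}
Let $4\nmid n$, and let $a_1,\ldots,a_4\in\Z$ with $420a_1\ne0$.
\begin{enumerate}[\bf 1.]
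\item If $c(a_1)+c(a_2)=c(a_3)+c(a_4)$, then $c(a_1)$ equals $-c(a_2)$, $c(a_3)$, or $c(a_4)$.
\item If $c(a_1)+c(a_2)+c(a_3)=0$, then $3\mid n$ and $\Sigma a_1\cup\Sigma a_2\cup\Sigma a_3=\Sigma a_1+\langle n/3\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Four unit vectors with zero sum form two opposite pairs, and three unit vectors with zero sum form an equilateral triangle. This settles the case of digraphs.

For graphs, write the equation as $\sum_i(\alpha_i+\bar\alpha_i)=0$ with $\alpha_i=\pm\zeta^{a_i}$. There are at most eight terms. By Proposition~\ref{prop:mann}, the terms in each coset of the group of $210$th roots of unity sum to zero. The coset of $\alpha_1$ differs from its conjugate, because $\alpha_1^{420}\ne1$. So it contains at most one of $\alpha_i$ and $\bar\alpha_i$ for each $i$. After replacing some $\alpha_i$ with their conjugates, we get $\sum_{i\in I}\alpha_i=0$ for a set $I$ containing $1$. Clearly $|I|\ge2$. The set $I$ cannot omit exactly one index $i$, as this would give $c(a_i)=0$. Thus $|I|\in\{2,4\}$ in Part 1 and $|I|=3$ in Part 2, and the same geometric facts apply.
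\end{proof}

Call a class \emph{regular} if it contains no $a$ with $840a=0$. At most $840$ classes are not regular. Every atom in a regular class has $|\Sigma|$ elements.

\begin{lemma}\label{lem:stable}
Let $n$ be sufficiently large, and let $x\sim1$ be a unit such that $\Sigma$ has index $j\in\{2,3\}$ in $K=\langle\Sigma,x\rangle$. Let $\kappa$ be the number of $K$-orbits, and suppose that $\rho\ge\kappa-n/300$. Suppose also that every regular class that is disjoint from $F_x$ and has at most $j$ atoms is a $K$-orbit. Then $xS=S$.
\end{lemma}

\begin{proof}
Give weight $1$ to each atom in $F_x$ and weight $1/j$ to each other atom. Every $K$-orbit then has weight $1$, and the total weight is $\kappa$. Let $D$ be the union of the classes that are not $K$-orbits, and let $w$ be its weight.

A regular class in $D$ contains either an atom of $F_x$ and another atom, or at least $j+1$ atoms. So its weight is at least $4/3$, and exceeds $1$ by at least a quarter of itself. Summing the excess over all classes gives $\kappa-\rho\ge w/4-840$. Hence
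\[
|D|\le6w\le24\,(n/300+840)<n/12.
\]

Let $y\sim y'$, and put $\mu=\sum_{k\in K}(1_{\{ky\}}-1_{\{ky'\}})$. Its Fourier transform at $a$ is a multiple of $e_{Ka}(y)-e_{Ka}(y')$, which vanishes for $a\notin D$. The support of $\mu$ has at most $12$ points. If $\mu\ne0$, a Vandermonde determinant shows that its transform cannot vanish at $12$ consecutive residues, so it is nonzero at $n/12$ or more residues. (This is the uncertainty principle of \cite{DS}.) Therefore $\mu=0$, that is, $y'\in Ky$. Now Lemma~\ref{lem:split} applies.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $n\equiv2\pmod4$ and $t=n/2$. Suppose that $1\sim1+t$ and that the cell of each $y$ lies in $\Sigma y+\{0,t\}$. Then there is an odd prime $p\mid n$ such that $S\setminus p\Z$ is invariant under adding $t$.
\end{lemma}

\begin{proof}
Let $Z=\{y:y\not\sim y+t\}$ and $v(y)=1_S(y)-1_S(y+t)$. The set $Z$ is invariant under multiplication by units and under adding $t$. It contains $0$ and does not contain $1$.

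If $y\in Z$, then $\Sigma y$ is a cell. If also $y'\notin Z$, then $y'$ and $y'+t$ have equally many out-neighbors in $\Sigma y$, that is,
\[
\sum_{z\in\Sigma y}v(z-y')=0.
\]
Taking $y=0$, we see that $v$ vanishes outside $Z$. For $y'=y-w$, the sum consists of $v(w)$ and possibly $v(w-2y)$. Consequently,
\begin{equation}\label{eq:descent}
\text{if }v(w)\ne0\text{ and }y\in Z,\text{ then }y-w\in Z\text{ or }2y-w\in Z.
\end{equation}

Let $p_1<\dots<p_k$ be the odd primes dividing $n$. If the lemma is false, then for each $i$ there is $w_i$ with $v(w_i)\ne0$ and $p_i\nmid w_i$. We prove by induction on $i=0,\ldots,k$ that no element of $Z$ is coprime to $p_{i+1}\cdots p_k$. For $i=k$ this contradicts $0\in Z$.

The case $i=0$ holds because, for $y$ coprime to $t$, one of $y$ and $y+t$ is a unit. Let $i\ge1$, and suppose that $y\in Z$ is coprime to $p_{i+1}\cdots p_k$. By the induction hypothesis, $p_i\mid y$. For $j>i$ we have $p_j\ge5$. So after multiplying $y$ by a suitable unit, we may assume that neither $y-w_i$ nor $2y-w_i$ is divisible by any such $p_j$. Neither is divisible by $p_i$. By the induction hypothesis, both lie outside $Z$, contradicting \eqref{eq:descent}.
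\end{proof}

\subsection{The case analysis}

Fix $x\notin\Sigma$ with $1\sim x$. Write $F=F_x$ and $m=m(x)$. For graphs we may replace $x$ with $-x$, so we assume that $x-1$ has order $m$. By Lemma~\ref{lem:basic}, every class $E$ satisfies
\begin{equation}\label{eq:star}
e_E(1)=e_E(x),
\end{equation}
and every class with one atom lies in $F$. Hence
\begin{equation}\label{eq:crude}
\rho\le(1+1/m)N/2+O(\sqrt n).
\end{equation}
This proves the first assertion of the theorem.

From now on, assume that $\rho\ge(\theta-\varepsilon)N$. Suppose that the orbits of $K=\langle\Sigma,x\rangle$ form a standard partition. Then $\rho\ge\kappa-n/300$ by Lemma~\ref{lem:standard}. In this situation, only the last hypothesis of Lemma~\ref{lem:stable} has to be checked in order to conclude that $S$ is standard.

\begin{claim}
If $4\mid n$, then $S$ is standard.
\end{claim}

\begin{proof}
Here $\theta=3/4$, so \eqref{eq:crude} gives $m=2$ and $x=1+n/2$. A class $E$ disjoint from $F$ consists of odd elements. Hence $e_E(x)=-e_E(1)$, and $e_E(1)=0$ by \eqref{eq:star}. If $E=\Sigma a\cup\Sigma b$ is regular and has two atoms, then $c(a)=-c(b)$. Thus $b\in\Sigma(a+n/2)=\Sigma xa$, and $E$ is a $K$-orbit. Lemma~\ref{lem:stable} applies.
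\end{proof}

For the remaining cases, let $4\nmid n$. Call a regular class \emph{small} if it has at most two atoms. Let $un$ be the number of elements in small classes, and let $u_1n$ be the number of elements in regular classes with one atom. Then
\begin{equation}\label{eq:count}
\frac\rho N\le u_1+\frac{u-u_1}2+\frac{1-u}3+o(1)=\frac13+\frac{u_1}2+\frac u6+o(1),\qquad u_1\le\frac1m+o(1).
\end{equation}
By \eqref{eq:star} and Lemma~\ref{lem:roots}, a small class $\Sigma a\cup\Sigma b$ with two atoms is of at least one of the following types.
\begin{enumerate}[(I)]
\item It lies in $F$.
\item $b\in\Sigma xa$ and $a\in\Sigma xb$. Such a class lies in $F_{x^2}\setminus F$.
\item $n$ is even and $b\in\Sigma(a+n/2)$.
\end{enumerate}
Note that $F\subseteq F_{x^2}$. If $x^2\in\Sigma$, then the classes of type (II) are $K$-orbits.

\begin{claim}
If $n$ is odd, then $S$ is standard.
\end{claim}

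\begin{proof}
Type (III) does not occur. If $x^2\in\Sigma$, then Lemma~\ref{lem:stable} applies at once.

Let $x^2\notin\Sigma$. All small classes lie in $F_{x^2}$, so $u\le1/3+o(1)$ by \eqref{eq:F}. Now \eqref{eq:count} gives
\[
\rho/N\le7/18+1/(2m)+o(1).
\]
For $m\ge5$ this is at most $22/45+o(1)<1/2-\varepsilon$, which is impossible. Hence $m=3$ and $\rho/N\le5/9+o(1)$. This excludes $r=3$, and so $9\mid n$. Thus $x=1\pm n/3$ is a unit of order $3$, the $K$-orbits form the partition (S3), and $F=F_{x^2}=3\Z$.

Let $E$ be a regular class that is disjoint from $F$ and has at most three atoms. It is not small, so it has exactly three. Multiplication by $x$ maps the cell of $1$ to itself, so $1\sim x\sim x^2$. Therefore
\[
3e_E(1)=e_E(1)+e_E(x)+e_E(x^2)=\sum_{a\in E}\zeta^a\bigl(1+\zeta^{an/3}+\zeta^{2an/3}\bigr)=0.
\]
By Lemma~\ref{lem:roots}, $E=\Sigma a+\langle n/3\rangle=Ka$ for $a\in E$. Lemma~\ref{lem:stable} applies with $j=3$.
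\end{proof}

In the last two claims, $n\equiv2\pmod4$ and $t=n/2$. The subgroup $2\Z$ has odd order $t$.

\begin{claim}
If $n\equiv2\pmod4$ and $m=2$, then $S$ is standard.
\end{claim}

\begin{proof}
Here $x=1+t$, and \eqref{eq:star} says that the sum of $\zeta^a$ over the odd elements $a$ of a class is zero. A regular class cannot have exactly one odd atom, because $c$ has no zeros. It cannot have exactly two, because $c(a)=-c(b)$ forces $a$ and $b$ to have different parity. So at most $N/6$ regular classes contain an odd element, and the regular classes with one atom lie in $2\Z$. It follows that
\[
\frac\rho N\le\frac16+u_1+\frac12\Bigl(\frac12-u_1\Bigr)+o(1)=\frac5{12}+\frac{u_1}2+o(1).
\]
Comparing this with $\theta-\varepsilon$ gives $u_1>1/r$.

Suppose that $y\sim y'$ and $y'\notin\Sigma y+\{0,t\}$. If $\Sigma a$ is a class, then $c(ay)=c(ay')$. So the regular classes with one atom lie in the subgroups $2\Z\cap\ann(y'-\sigma y)$ for $\sigma\in\Sigma$. These are proper subgroups of $2\Z$, each with at most $n/(2r)$ elements. This gives $u_1\le1/r$, a contradiction. Hence Lemma~\ref{lem:descent} applies, and $S$ is standard of type (S4).
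\end{proof}

\begin{claim}
If $n\equiv2\pmod4$ and $m>2$, then $S$ is standard.
\end{claim}

\begin{proof}
Now $m\ge r$, so \eqref{eq:count} gives $u\ge1-6\varepsilon-o(1)>6/7$. Any six proper subgroups of $\Z$ lie in the subgroups $p\Z$ for at most six primes $p$. They therefore miss at least a fraction $\prod_{j=2}^7(1-1/j)=1/7$ of $\Z$. Thus:
\begin{equation}\label{eq:six}
\text{the small classes cannot be covered by six proper subgroups.}
\end{equation}

\Case1{The cell of every even vertex is an atom.}
In this case $x$ is odd. For every $a$, the function
\[
y\mapsto c(ay)+c((a+t)y)=(1+(-1)^y)\,c(ay)
\]
is constant on atoms and vanishes at odd vertices, so it lies in $V$. If $\lambda_a\ne\lambda_{a+t}$, a spectral projection gives $e_{\Sigma a}\in V$, and so $a\in F$.

Let $g$ be the indicator function of the set of odd elements of $S$. Its Fourier transform at $a$ is $(\lambda_a-\lambda_{a+t})/2$, so this transform is supported on $F$. For digraphs, this means that $g$ has period $x-1$. For graphs, it means that $g=g_1+g_2$, where $g_1$ has period $x-1$ and $g_2$ has period $x+1$. The subgroups $L_1=\langle x-1\rangle$ and $L_2=\langle x+1\rangle$ are then nonzero and satisfy $L_1+L_2=2\Z$. For $l_i\in L_i$ we have
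\[
g(1+l_1+l_2)=g_1(1+l_2)+g_2(1+l_1).
\]
If both summands were non-constant, $g$ would take at least three values. So $g$ is invariant under $L_1$ or under $L_2$.

In all cases, $g$ has period $n/p$ for some odd prime $p$. Thus $S$ is standard of type (S4).

\Case2{The cell of some even vertex is not an atom.}
Let $C$ be the union of the classes of type (III). For such a class $E$ and $a\in E$, we have $e_E(y)=(1+(-1)^y)\,c(ay)$, which is nonzero exactly for even $y$. Therefore,
\begin{equation}\label{eq:C}
\text{if }a\in C,\ y\text{ is even, and }y\sim y',\text{ then }y'\text{ is even and }ay'\in\Sigma ay.
\end{equation}
By the assumption of this case, $C$ lies in a union of two proper subgroups. The small classes lie in $F_{x^2}\cup C$, so \eqref{eq:six} forces $x^2\in\Sigma$. In particular, $x$ is odd. To apply Lemma~\ref{lem:stable}, it remains to prove that $C\subseteq F$. We may assume that $C\ne\emptyset$.

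Since $2\Z$ has odd order, for odd $z$ we have
\begin{equation}\label{eq:double}
c(2a)=c(2za)\iff a\in F_z.
\end{equation}
By \eqref{eq:six}, the set $F\cup C$ does not cover the small classes. So there is a class $E=\Sigma a\cup\Sigma xa$ of type (II). Suppose that the atom $T$ containing $2$ is a cell. Then $V$ contains
\[
nP_E1_T=c(-2a)\,e_{\Sigma a}+c(-2xa)\,e_{\Sigma xa}.
\]
The two coefficients differ by \eqref{eq:double}, because $a\notin F$. As $e_E\in V$, we get $e_{\Sigma a}\in V$ and hence $a\in F$, a contradiction.

So $2\sim y'$ for some $y'\notin T$. By \eqref{eq:C}, $y'$ is even, and we write $y'=2z$ with $z$ odd and $z\notin\Sigma$. By \eqref{eq:C} and \eqref{eq:double}, we have $C\subseteq F_z$. For any element $a$ of a class $E$ of type (II), the equality $e_E(2)=e_E(2z)$ reads
\[
c(2a)+c(2xa)=c(2za)+c(2zxa).
\]
Parity rules out $c(2a)=-c(2xa)$. Lemma~\ref{lem:roots} and \eqref{eq:double} now give $a\in F_z\cup F_{zx}$.

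Thus $F\cup F_z\cup F_{zx}$ covers all small classes. By \eqref{eq:six}, we must have $zx\in\Sigma$. Hence $z\in\Sigma x$ and $C\subseteq F_z=F$.
\end{proof}

Claims A--D cover all $n$, and Theorem~\ref{thm:structure} is proved.

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{Random connection sets}

Let $M$ be the number of standard connection sets, and let $M'$ be the number of non-standard sets on which the algorithm gives up. By Lemmas~\ref{lem:standard} and~\ref{lem:alg}, standard sets give non-firm circulants, and the algorithm gives up on every non-firm circulant. In particular, $g_n\le f_n$. Lemma~\ref{lem:alg}, Theorem~\ref{thm:structure}, and Lemma~\ref{lem:count} yield
\begin{equation}\label{eq:M'}
M'\le2^{(\theta-\varepsilon)N+n^{o(1)}}.
\end{equation}
By Lemma~\ref{lem:standard},
\begin{equation}\label{eq:M}
2^{\theta N-1}\le M\le2^{\theta N+O(\sqrt n)},
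\end{equation}
where the lower bound is not claimed for graphs of odd prime power order.

For prime power orders, Part 1 follows from Theorem~\ref{thm:pp}. For other orders, at most $M'$ firm circulants fail and at least $M$ circulants are non-firm. Since $\varepsilon N\ge n/800$, we have
\begin{equation}\label{eq:ratio}
nM'/M\le2^{-n/1000}
\end{equation}
for large $n$, and Part 1 follows.

Part 2 follows from \eqref{eq:M'} and \eqref{eq:M}, because $f_n=(M+M')\,2^{-N+O(1)}$ and $1-\theta=(1-1/r)/2$.

If $4\nmid n$, then $r\ge3$, and Part 2 implies Part 3. Let $4\mid n$. By \eqref{eq:ratio}, $f_n$ is asymptotically equal to the probability that $(1+n/2)S=S$. This multiplier fixes the even elements and adds $n/2$ to the odd ones. For digraphs, it swaps $n/4$ pairs of atoms. For graphs, there are $n/4$ odd atoms, and only $\{\pm n/4\}$ can be a fixed one, so it swaps $\lfloor n/8\rfloor$ pairs. Each swapped pair contributes a factor of $1/2$, which proves Part 3.

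\subsection{Unlabeled and labeled circulants}

By a theorem of Muzychuk \cite{Muz}, each isomorphism class contains $\cay(\Z,S)$ for at most $\phi(n)$ sets $S$. Counting isomorphism classes instead of connection sets therefore changes each count by a factor of at most $n$. This factor is absorbed in Part 2 and is allowed for in \eqref{eq:ratio}. So Parts 1 and 2 hold in the unlabeled model.

An isomorphism class has at most $n!/(n|\Sigma|)$ labeled members, with equality if it is firm. Almost all isomorphism classes are firm. Hence the failure probability in the labeled model is at most $1+o(1)$ times that in the unlabeled model. \qed

\section{Proof of Theorem \ref{thm:smooth}}\label{s:smooth}

\paragraph{Part 2.}
Suppose that the algorithm gives up. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:count}, $1_S$ lies in one of $2^{n^{o(1)}}$ fixed spaces of dimension at most $3N/4+O(\sqrt n)$. In each such space, the values on that many atoms determine all other values. Each of the remaining $N/4-O(\sqrt n)$ atoms takes its prescribed value with probability at most $1-\beta$. The union bound proves Part 2, since $n^{o(1)}=o(\beta n)$.

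\paragraph{Part 1.}
We may assume that $\beta n$ is large. If $\lambda_b\ne\lambda_1$ for all $b\notin\Sigma$, then $e_\Sigma\in V$. In this case $\Sigma$ is a cell, and the algorithm succeeds. We split the elements $b\notin\Sigma$ according to whether $m(b)$ exceeds $L=(\beta n)^{1/8}$. At most $2m$ of them have $m(b)=m$.

Toggling $\Sigma y$ changes $\lambda_1-\lambda_b$ by $\pm\xi_b(y)$, where $\xi_b(y)=c(y)-c(by)$. (For graphs and $y=n/2$, the change is half of this.) By \eqref{eq:F}, $\xi_b$ is nonzero on at least $N/2-O(\sqrt n)$ atoms. The Kolmogorov--Rogozin inequality \cite{Rog} says that a sum of $k$ independent real random variables, none of which takes any value with probability more than $1-\beta$, takes any given value with probability $O((\beta k)^{-1/2})$. Projecting onto a generic real direction, we get $\mathsf P[\lambda_b=\lambda_1]=O((\beta n)^{-1/2})$. So the elements with $m(b)\le L$ contribute $O(L^2(\beta n)^{-1/2})=O((\beta n)^{-1/4})$ in total.

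For the other elements we need a sharper bound.

\begin{claim}\label{cl:four}
For $b\notin\Sigma$, any $\gamma\in\mathbb C$, and any choice of signs, the equation $\sum_{i=1}^4\pm\xi_b(y_i)=\gamma$ has $O(n^2+(n/m(b))^4)$ solutions in $\Z^4$.
\end{claim}

\begin{proof}
Subtracting one fixed solution from an arbitrary one gives a vanishing sum of at most $32$ roots of unity. Let $D$ be the product of all primes up to $32$. By Proposition~\ref{prop:mann}, for each $i$ we have $D(y_i-z)=0$, where $z$ is the exponent of $\zeta$ in some term other than $\pm\zeta^{y_i}$. There are $O(1)$ ways to select these terms, and we fix one.

If the term selected for $i$ comes from the fixed solution, or if $z\in\{-y_i\}\cup\Sigma by_i$, then $y_i$ lies in a fixed set of size $O(n/m(b))$. Call such an $i$ a root. Otherwise $z\in\Sigma y_j\cup\Sigma by_j$ for some $j\ne i$, and $y_j$ determines $y_i$ up to $O(1)$ choices. In this case draw an arrow from $i$ to $j$.

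Each connected component contains a root or a directed cycle of length at least $2$. It accordingly admits $O(n/m(b))$ or $O(n)$ assignments. A component with $k$ vertices thus admits $O(\max\{n/m(b),\sqrt n\}^k)$ assignments, and the claim follows.
\end{proof}

Let $S'$ be obtained from $S$ by toggling four more nonzero atoms, chosen uniformly and independently. With probability $1-O(1/n)$, none of them is $\{n/2\}$. Condition on $S$, and apply Claim~\ref{cl:four} to each of the $16$ sign patterns. The probability that $S'$ has $\lambda_b=\lambda_1$ for some $b$ with $m(b)>L$ is then at most
\[
O(1/n)+\sum_{b:\,m(b)>L}O\bigl(n^{-2}+m(b)^{-4}\bigr)=O(1/n+L^{-2})=O((\beta n)^{-1/4}).
\]

It remains to compare $S'$ with $S$. Let $\nu$ be the number of nonzero atoms. One additional random toggle multiplies the probability of an outcome that differs from $S_0$ in $k$ atoms by
\[
\frac k\nu\cdot\frac{1-\beta}\beta+\frac{\nu-k}\nu\cdot\frac\beta{1-\beta}.
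\]
For $k\sim\mathrm{Bin}(\nu,\beta)$, this ratio has mean $1$ and variance $(1-2\beta)^2/(\nu\beta(1-\beta))\le1/(\nu\beta)$. One toggle therefore changes the distribution by at most $(\nu\beta)^{-1/2}$ in total variation, and four toggles change it by at most four times as much. So the same bound $O((\beta n)^{-1/4})$ holds for $S$. \qed

\end{document}
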